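# DeBacker's parametrization of nilpotent orbits in good residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBacker parametrized the rational nilpotent orbits of a reductive group over a complete discretely valued field by distinguished Moy–Prasad cosets, assuming that the residue characteristic $p$ is large compared with the Coxeter number. We prove the parametrization, at every depth, for all tamely ramified groups such that $p$ is good and $X^*(T)/\mathbb Z\Phi$ has no $p$-torsion. For split groups over fields of characteristic zero we show that this condition is also necessary. Over such fields we construct the inverse map, as a canonical surjection, for every group and every $p$.

## 1. Introduction

Let $k$ be a complete discretely valued field with valuation ring $R$, uniformizer $\varpi$, and perfect residue field $\mathfrak f$ of characteristic $p\ge0$. Normalize the valuation by $\nu(\varpi)=1$. Let $G$ be a connected reductive $k$-group with enlarged building $\mathcal B$, and let $\mathfrak g=\operatorname{Lie}(G)(k)$. We write $gX$ for $\operatorname{Ad}(g)X$. Fix $r\in\mathbb R$. We use the following notions from [D].

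* An element $X\in\mathfrak g$ is *nilpotent* if $\lim_{t\to0}\lambda(t)X=0$ for some $k$-cocharacter $\lambda$. The set of nilpotent $G(k)$-orbits is $\mathcal O(0)$. The dimension of an orbit means that of its geometric orbit.
* The *generalized $r$-facet* $F=F_x$ of $x\in\mathcal B$ consists of the points having the same Moy–Prasad lattices $\mathfrak g_{x,r}$ and $\mathfrak g_{x,r+}$ as $x$. The reductive quotient $\bar G_x$ of the parahoric subgroup $G(k)_x$ acts on $V_F=V_x=\mathfrak g_{x,r}/\mathfrak g_{x,r+}$.
* A pair $(F,e)$ with $e\in V_F$ is *degenerate* if the coset $e$ contains a nilpotent element.
* We write $(F_1,e_1)\sim(F_2,e_2)$ if, for some $g\in G(k)$, the facets $F_1$ and $gF_2$ meet some apartment in nonempty sets with the same affine span, and $e_1$ and $ge_2$ have a common lift. This is an equivalence relation, with no hypothesis on $p$ [D, §3.6].

### Previous results

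Building on work of Barbasch and Moy [BM], DeBacker proved that every degenerate coset meets a unique nilpotent orbit of minimal dimension, and that this gives a bijection between classes of distinguished pairs and $\mathcal O(0)$ [D, Theorem 5.6.1]. For split simple groups with Coxeter number $h$, his hypotheses hold when $p>3(h-1)$ [N, §3]. For such groups over $p$-adic fields, his Hypothesis 4.2.3 forces $p\ge2h+1$. He expected the theorem to hold for $\mathrm{GL}_n$ for all $p$, and for split classical groups for $p\neq2$.

Nevins [N] and Bernstein–Ma–Nevins–Yap [BMNY] made the bijection explicit for classical groups when $p$ is large. Nevins also discussed its failure at bad primes, and observed that DeBacker's definition of "distinguished", which uses $\mathfrak{sl}_2$-triples, does not extend to small $p$. McNinch [M2] used associated cocharacters to lift nilpotent elements at depth zero, for groups that split over an unramified extension. His main results, which rest on a variant of DeBacker's theorem, assume $p>2h-2$. Witte [W] determined which split groups over local function fields have finitely many nilpotent orbits. I know of no earlier proof of the parametrization under a bound independent of $h$.

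### New results

Let $T$ be a maximal torus of $G$, with absolute root system $\Phi$. Our hypothesis is:

**(H)** $G$ splits over a tamely ramified extension of $k$, $p$ is good for $\Phi$, and $X^*(T)/\mathbb Z\Phi$ has no $p$-torsion.

It is vacuous if $p=0$. Call a degenerate pair $(F,e)$ *distinguished* if the following holds for some $x\in F$:

**(D)** Every $\mathfrak f$-cocharacter of $\bar G_x$ that fixes $e$ acts trivially on $V_F$.

For $r=0$ and $G$ tame, this says that $e$ lies in the Lie algebra of no proper $\mathfrak f$-Levi subgroup.

**Theorem A.** *Assume* (H).

1. *For every degenerate pair $(F,e)$ there is a unique nilpotent orbit $\mathcal O(F,e)$ of minimal dimension meeting $e$. It lies in the closure, for the valuation topology, of every nilpotent orbit meeting $e$. It depends only on the class of $(F,e)$.*
2. *For any $x\in F$, condition* (D) *holds if and only if $\dim F$ is maximal among the degenerate pairs $(F',e')$ with $\mathcal O(F',e')=\mathcal O(F,e)$.*
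3. *The map $(F,e)\mapsto\mathcal O(F,e)$ is a bijection from the classes of distinguished pairs onto $\mathcal O(0)$.*

Under DeBacker's hypotheses, the maximality in (2) characterizes his distinguished pairs ([D, Lemmas 5.1.4 and 5.3.3]; see [N, Proposition 3.5]). So Theorem A extends his bijection. It proves both of his expectations, and covers all forms of the exceptional groups.

| Group | $p>3(h-1)$ | $p>2h-2$ | Theorem A |
|---|---|---|---|
| $\mathrm{GL}_n$, $\mathrm{PGL}_n$ | $p>3n-3$ | $p>2n-2$ | all $p$ |
| $\mathrm{SL}_n$ | $p>3n-3$ | $p>2n-2$ | $p\nmid n$ |
| $\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n+1}$, $\mathrm{SO}_{2n+2}$ | $p>6n-3$ | $p>4n-2$ | $p\ge3$ |
| $G_2$ | $p\ge17$ | $p\ge11$ | $p\ge5$ |
| $F_4$, $E_6$ | $p\ge37$ | $p\ge23$ | $p\ge5$ |
| $E_7$ | $p\ge53$ | $p\ge37$ | $p\ge5$ |
| $E_8$ | $p\ge89$ | $p\ge59$ | $p\ge7$ |

DeBacker also allows disconnected $G$. That case follows by applying Theorem A to $G^\circ$ and dividing both sides by $G(k)/G^\circ(k)$.

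In §4 we define *strongly distinguished* pairs by a condition on the representation of $\bar G_x$ on $V_x$. They are always distinguished, and under (H) the two notions agree.

**Theorem B.** *Let $\operatorname{char}k=0$, with $G$ and $p$ arbitrary.*

1. *The nilpotent orbits of minimal dimension meeting a degenerate coset $e$ lie in a single geometric orbit. That orbit is in the Zariski closure of the geometric orbit of every nilpotent element of $e$.*
2. *For each $\mathcal O\in\mathcal O(0)$ there is a strongly distinguished pair $(F,e)$ such that $\mathcal O$ has minimal dimension among the nilpotent orbits meeting $e$. Any two such pairs are equivalent. This defines a surjection from $\mathcal O(0)$ onto the classes of strongly distinguished pairs.*

**Theorem C.** *Let $\operatorname{char}k=0$ and let $G$ be split. If* (H) *fails, then for every $r$ some strongly distinguished coset meets at least two nilpotent orbits of minimal dimension. Thus, for these groups, DeBacker's parametrization holds if and only if* (H) *holds.*

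**Method.** Following Premet [Pr] and McNinch [M1], we replace $\mathfrak{sl}_2$-triples by Kempf's optimal cocharacters. We replace DeBacker's set $\mathcal B(Y,H,X)$ by the set where an affine function is minimal on a convex subset of a Levi building. This is modelled on Moy and Prasad's treatment of minimal $K$-types [MP]. Minimality is preserved by tame base change. That reduces the key transversality statement to a hyperspecial point, a device familiar from [RY].

## 2. Optimal cocharacters

Let $H$ be a connected reductive group over a field $E$, and let $V$ be a representation of $H$. From now on, "cocharacter" means an element of $X_*(S)\otimes\mathbb Q$ for an $E$-split torus $S\subset H$. A cocharacter $\lambda$ defines a parabolic subgroup $P_\lambda=M_\lambda U_\lambda$, with $M_\lambda$ the centralizer of $\lambda$. It also defines weight spaces $V(\lambda,i)$, and sums of them such as $V(\lambda,\ge i)$.

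Fix an $H(E)$-invariant norm on cocharacters, given on each split torus by a rational inner product $(\,,)$. For $G$ we use an inner product on $X_*(T)\otimes\mathbb Q$ that is invariant under the Weyl and Galois groups. This gives compatible norms over all extensions of $k$.

Call $\lambda$ *admissible* for $v\in V$ if $v\in V(\lambda,\ge2)$. The weight-two component $v_2$ is then the *leading term* of $v$. Call $v$ *unstable* if it has an admissible cocharacter, and put
$$q(v)=\inf\{|\lambda|:\lambda\text{ is admissible for }v\}.$$
An admissible $\lambda$ with $|\lambda|=q(v)$ is *optimal*. Call $v$ *homogeneous* if $v\in V(\lambda,2)$ for some optimal $\lambda$. For $v=0$ the optimal cocharacter is $0$.

The next lemma is a rational form of results of Kempf, Rousseau, Hesselink, Kirwan and Ness; see [Ke], [He], [Le]. We include the short proof.

**Lemma 2.1.** *Let $v$ be unstable.*

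(a) *If $v\in V(\lambda,\ge j)$ and $\lambda'$ is admissible for $v$, then some $H(E)$-conjugate $\lambda''$ of $\lambda'$ commutes with $\lambda$ and is admissible for the component $v_j\in V(\lambda,j)$.*

(b) *An optimal $\lambda$ exists, and the optimal cocharacters form a single $U_\lambda(E)$-orbit.*

(c) *An admissible $\lambda$ is optimal if and only if $(\lambda,\mu)\ge0$ for every $\mu$ that commutes with $\lambda$ and satisfies $v_2\in V(\mu,\ge0)$. In particular, it is optimal for $v$ if and only if it is optimal for $v_2$.*

(d) *If $v$ is homogeneous and $\lambda$ is optimal, then $v\in U_\lambda(E)v_2$. The optimal $\lambda$ with $v\in V(\lambda,2)$ are conjugate under the stabilizer of $v$.*

*Proof.* (a) The groups $P_\lambda$ and $P_{\lambda'}$ share a maximal split torus. Hence there are $u\in U_\lambda(E)$ and $u'\in U_{\lambda'}(E)$ such that $\lambda''=uu'\lambda'$ commutes with $\lambda$. This cocharacter is admissible for $uv$, and so for the weight-$j$ component of $uv$, which is $v_j$.

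(b) Fix a maximal split torus $S$. Whether a cocharacter of $S$ is admissible for $gv$ depends only on the set of $S$-weights occurring in $gv$. There are finitely many such sets. Each defines a rational polyhedron which, if nonempty, has a unique point nearest the origin, and this point is rational. This gives existence.

If $\lambda$ and $\lambda'$ are optimal for $v$, then $\lambda$ and $\lambda''$ above commute and are optimal for $uv$. By strict convexity they are equal. So $U_\lambda=U_{\lambda'}$ and $\lambda'\in U_\lambda(E)\lambda$. Conversely, $U_\lambda(E)$ preserves $V(\lambda,\ge2)$.

(c) For $\mu$ as in the statement, $\lambda+\varepsilon\mu$ is admissible for small rational $\varepsilon>0$. So optimality implies $(\lambda,\mu)\ge0$. Conversely, given an admissible $\lambda'$, take $\lambda''$ from (a) with $j=2$, and put $\mu=\lambda''-\lambda$. Then $(\lambda,\lambda''-\lambda)\ge0$, so $|\lambda'|\ge|\lambda|$.

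(d) By (b), $v\in V(u\lambda,2)$ for some $u\in U_\lambda(E)$. For any such $u$, the vector $u^{-1}v$ equals its own leading term, which is $v_2$. Both claims follow. ∎

If $E$ is perfect and the norm comes from a Galois-invariant norm over $\bar E$, an optimal cocharacter remains optimal over $\bar E$ [Ke, Theorem 4.2].

**Lemma 2.2.** *Let $v\in V(\lambda,j)$. If $\operatorname{Lie}(H)(\lambda,i)\cdot v=V(\lambda,i+j)$ for all $i>0$, then $U_\lambda(E)v=v+V(\lambda,>j)$.*

*Proof.* The weight filtration of $U_\lambda$ consists of split unipotent groups, and its successive quotients are the vector groups $\operatorname{Lie}(H)(\lambda,i)$. So each $Z\in\operatorname{Lie}(H)(\lambda,i)$ lifts to some $u\in U_\lambda(E)$ such that
$$uw\equiv w+Zw \pmod{V(\lambda,>i+j)}\qquad\text{for all }w\in V(\lambda,\ge j).$$
Such elements remove the higher terms of any $w\in v+V(\lambda,>j)$, one weight at a time. ∎

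The main external input is the following.

**Proposition 2.3.** *Let $E$ be algebraically closed of characteristic $p\ge0$. Suppose that $p$ is good for $H$, and that the character lattice modulo the root lattice has no $p$-torsion. Let $\mathfrak h=\operatorname{Lie}H$. If $e\in\mathfrak h(\lambda,2)$ and $\lambda$ is optimal for $e$, then*
$$[e,\mathfrak h(\lambda,i)]=\mathfrak h(\lambda,i+2)\qquad(i\ge0).$$

*Proof.* First suppose that $H$ satisfies the standard hypotheses: the characteristic is good, the derived group is simply connected, and $\mathfrak h$ has a nondegenerate invariant form. Then $e$ has an associated cocharacter, which is optimal and satisfies the displayed equality; see [Pr, Theorem 2.3 and Proposition 2.5], [M1, §3] and [Ja, §§5.7–5.9]. Lemma 2.1(d) gives the claim for $\lambda$.

In general, $H_{\rm ad}=H'_{\rm ad}$ for a product $H'$ of general linear groups and simply connected simple groups not of type $A$. The group $H'$ satisfies the standard hypotheses. The maps $\mathfrak h\to\mathfrak h_{\rm ad}\leftarrow\mathfrak h'$ are isomorphisms on root spaces. They are surjective, by the torsion hypothesis. They identify the nilpotent cones, compatibly with optimal cocharacters ([Ja, §2.7], [M1, §3]). So the equality passes from $H'$ to $H_{\rm ad}$, and then to $H$. ∎

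## 3. Facts from Bruhat–Tits theory

Put $v_x(X)=\sup\{s:X\in\mathfrak g_{x,s}\}$. For a subspace $W\subset\mathfrak g$, put $W_{x,s}=W\cap\mathfrak g_{x,s}$. We use the following standard facts; see [BT], [KP], [MP] and [D, §2].

**(B1)** Let $x$ lie in the apartment of a maximal split torus $S$, and let $X=\sum X_a$ be the weight decomposition under $S$. For $\mu\in X_*(S)\otimes\mathbb R$,
$$v_{x+\mu}(X)=\min_a\,\bigl(v_x(X_a)+\langle a,\mu\rangle\bigr).$$
Thus $x\mapsto v_x(X)$ is concave and Lipschitz, uniformly in $X\ne0$. Also $v_{gx}(gX)=v_x(X)$, and the finite values of $v_x$ lie in finitely many cosets of $\mathbb Z$.

**(B2)** The group $G(k)_x$ is bounded, maps onto $\bar G_x(\mathfrak f)$, and is transitive on the apartments through $x$. The tori $S$ of these apartments reduce to the maximal split tori $\bar S$ of $\bar G_x$. We have $X_*(S)=X_*(\bar S)$, compatibly with the weight decompositions of $\mathfrak g_{x,r}$ and $V_x$. The Weyl group of $\bar S$ is represented in $N_G(S)(k)\cap G(k)_x$.

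**(B3)** Let $M=M_\lambda$. Its building $\mathcal B(M)\subset\mathcal B$ is the union of the apartments of the tori containing $\lambda$, and $\mathcal B=U_\lambda(k)\mathcal B(M)$. If $x\in\mathcal B(M)$, we say that $\lambda$ is *based at* $x$. It then has a reduction $\bar\lambda$, whose centralizer in $\bar G_x$ is $\bar M_x$. Fact (B2) applies to $M$, and $M(k)_x\subset G(k)_x$.

Every cocharacter of $\bar G_x$ is the reduction of one based at $x$. Moreover:

**(3.1)** If $\lambda,\lambda'$ are based at $x$, and $\gamma\in\bar G_x(\mathfrak f)$ satisfies $\gamma\bar\lambda'=\bar\lambda$, then $\gamma$ has a lift $g\in G(k)_x$ with $g\lambda'=\lambda$.

Indeed, conjugate both cocharacters into one torus and use the Weyl group to find $g\in G(k)_x$ with $g\lambda'=\lambda$. Then correct $g$ by an element of $M(k)_x$. In particular, $|\bar\lambda|=|\lambda|$ defines an invariant norm for $\bar G_x$.

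For $x$ in the apartment $\mathcal A$ of $S$, let $\Sigma_x$ be the set of weights of $\bar S$ on $V_x$. Fact (B1) gives:

**(3.2)** The affine span of $F_x\cap\mathcal A$ is $x+\Sigma_x^\perp$. If $\mu\in\Sigma_x^\perp$, then $\Sigma_x\subset\Sigma_{x+\mu}$. For any $\mu$ and small $\varepsilon>0$, we have $\Sigma_{x+\varepsilon\mu}=\Sigma_x\cap\mu^\perp$.

The dimension of this span is $\dim F_x$. It is independent of $\mathcal A$ [D, Corollary 3.2.14].

The last two facts assume that $G$ splits over a tame extension. In that case $\operatorname{Lie}\bar G_x=\mathfrak g_{x,0}/\mathfrak g_{x,0+}$, and it acts on $V_x$ by the bracket.

**(B4)** Let $L/k$ be a finite tame Galois extension with group $\Gamma$. Then $\mathcal B(G_L)^\Gamma=\mathcal B$, and likewise for Levi subgroups (Rousseau; see [Pa]). For $x\in\mathcal B$, the function $v_x$ on $\mathfrak g$ is the restriction of the corresponding function on $\mathfrak g\otimes L$ [Ad, §1.4]. The valuation ring of $L$ contains an element of trace $1$.

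**(B5)** For $s>0$ and $Z\in\mathfrak g_{x,s}$, there is $g\in G(k)_{x,s}$ such that
$$gW\equiv W+[Z,W]\pmod{\mathfrak g_{x,(s+t)+}}\qquad\text{for all }t\text{ and all }W\in\mathfrak g_{x,t}.$$
If $x\in\mathcal B(M)$ and $Z\in\operatorname{Lie}M$, one can take $g\in M(k)$.

For (B5), see [Ad, §§1.5–1.6]. It needs no further condition on $p$. Over a tame Galois splitting field, take for $g$ the product of root and torus elements that corresponds to $Z$ under the Moy–Prasad isomorphism. An element of trace $1$ kills $H^1(\Gamma,-)$ on every positive-depth Moy–Prasad quotient. So, by completeness, $g$ can be chosen $\Gamma$-fixed.

## 4. Minimal lifts

In this section $G$ and $p$ are arbitrary.

**Lemma 4.1.** *A coset $e\in V_x$ contains a nilpotent element if and only if $e$ is unstable. In that case*
$$q(e)=\min\{q(X):X\in e\text{ nilpotent}\}.$$

*Proof.* By (B3), a nilpotent $X\in e$ has an optimal $\lambda$ based at $x$. Then $\bar\lambda$ is admissible for $e$, so $q(e)\le q(X)$. Conversely, let $\lambda$ be based at $x$, with $\bar\lambda$ optimal for $e$. Then $e$ has a lift $X\in\mathfrak g(\lambda,\ge2)$, and $q(X)\le|\lambda|=q(e)$. ∎

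Call a nilpotent $X\in e$ with $q(X)=q(e)$ a *minimal lift* of $e$. If $\lambda$ is optimal for a minimal lift and is based at $x$, then $\bar\lambda$ is optimal for $e$.

Fix $\lambda$ and put $M=M_\lambda$. Since $\lambda$ is central in $M$, there is a *height function* $\eta:\mathcal B(M)\to\mathbb R$, unique up to a constant, such that
$$\eta(y+\mu)=\eta(y)+(\lambda,\mu)$$
in every apartment. It factors through the projection of the enlarged building of $M$ onto its Euclidean factor. For $X\in\mathfrak g(\lambda,2)$, put
$$D(X)=\{y\in\mathcal B(M):v_y(X)\ge r\}.$$
This set is closed and convex. Translating by multiples of $\lambda$ shows that it is nonempty. For $y\in D(X)$, let $X_y$ be the image of $X$ in $V_y$. Let $B(X)$ be the set of points where $\eta|_{D(X)}$ is minimal.

**Lemma 4.2.** *A point $y\in D(X)$ lies in $B(X)$ if and only if $\bar\lambda$ is optimal for $X_y$.*

*Proof.* Work in an apartment of $\mathcal B(M)$ through $y$. By (B1), $y+\varepsilon\mu\in D(X)$ for small $\varepsilon>0$ exactly when $X_y\in V_y(\bar\mu,\ge0)$. By convexity, $y\in B(X)$ if and only if $(\lambda,\mu)\ge0$ for all such apartments and all such $\mu$. These $\mu$ form a rational cone, so it suffices to test rational $\mu$. The apartments in question give all the maximal split tori of $\bar M_y$. The condition is therefore that of Lemma 2.1(c). ∎

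**Lemma 4.3.** *If $\lambda$ is optimal for $X\in\mathfrak g(\lambda,2)$, then $B(X)\neq\emptyset$.*

*Proof.* Fix an apartment of $\mathcal B(M)$ and a point $o$ in it, and normalize $\eta(o)=0$. Every point of $\mathcal B(M)$ has the form $b^{-1}(o+\mu)$ with $b\in M(k)_o$. Its height is $(\lambda,\mu)$, and it lies in $D(X)$ exactly when
$$\langle a,\mu\rangle\ge r-v_o\bigl((bX)_a\bigr)\quad\text{for all weights }a\text{ occurring in }bX.\tag{4.1}$$
For every $b\in M(k)$, the cocharacter $\lambda$ is optimal for $bX$. By Lemma 2.1(c) and Farkas' lemma:

(∗) The form $(\lambda,\cdot)$ is a nonnegative combination of the weights occurring in $bX$.

For fixed $b$, linear programming duality now shows that $(\lambda,\mu)$ attains a minimum subject to (4.1). This minimum equals
$$\sum_{a\in I}c_a\bigl(r-v_o((bX)_a)\bigr)$$
for some linearly independent set $I$ of weights with $(\lambda,\cdot)=\sum_{a\in I}c_aa$. There are finitely many such $I$, and the $c_a$ are rational. By (B1), as $b$ varies these minima lie in a finite union of cosets of $\frac1N\mathbb Z$, for some $N$. So it suffices to show that $\eta$ is bounded below on $D(X)$.

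Suppose that $(b_n,\mu_n)$ satisfy (4.1) and that $(\lambda,\mu_n)\to-\infty$. After passing to a subsequence, there is a set $\Sigma$ of weights such that $\langle a,\mu_n\rangle$ is bounded below for $a\in\Sigma$ and tends to $-\infty$ for $a\notin\Sigma$. By (4.1), $(b_nX)_a\to0$ for $a\notin\Sigma$.

Greenberg's theorem [Gr] says that a polynomial system over $R$ that is solvable modulo every power of $\varpi$ is solvable in $R$. Embed $M$ as a closed subvariety of affine space so that the bounded set $M(k)_o$ has coordinates in $R$. Apply the theorem to the equations of $M$ together with the equations $(bX)_a=0$ for $a\notin\Sigma$. We obtain $b\in M(k)$ such that all weights of $bX$ lie in $\Sigma$. By (∗), $(\lambda,\mu_n)$ is bounded below, a contradiction. ∎

**Definition 4.4.** Let $e\in V_x$ be homogeneous, and choose an optimal $\bar\lambda$ with $e\in V_x(\bar\lambda,2)$. Call $(x,e)$ *strongly distinguished* if every cocharacter $\bar\mu$ that commutes with $\bar\lambda$ and satisfies
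$$(\bar\lambda,\bar\mu)=0,\qquad e\in V_x(\bar\mu,\ge0)\tag{4.2}$$
acts trivially on $V_x$. By Lemma 2.1(d), this does not depend on $\bar\lambda$. Call $(F,e)$ strongly distinguished if $(x,e)$ is so for some $x\in F$.

**Lemma 4.5.** *If $(x,e)$ is strongly distinguished, then* (D) *holds at $x$.*

*Proof.* Let $\bar\mu$ fix $e$. Apply Lemma 2.1(a) to the grading by $\bar\mu$, with $j=0$. It gives an optimal cocharacter for $e$ that commutes with $\bar\mu$. Write this cocharacter as $u\bar\lambda$, with $u\in U_{\bar\lambda}(\mathfrak f)$. Then $u^{-1}\bar\mu$ commutes with $\bar\lambda$ and fixes $u^{-1}e$. Hence it fixes the leading term of $u^{-1}e$, which is $e$. By Lemma 2.1(c), applied to $\pm u^{-1}\bar\mu$, it is orthogonal to $\bar\lambda$. So it acts trivially on $V_x$, and so does $\bar\mu$. ∎

For an orbit $\mathcal O$ of homogeneous nilpotent elements, let $\mathcal P(\mathcal O)$ be the set of $(x,e)$ such that $e\in V_x$ is homogeneous and has a minimal lift in $\mathcal O$.

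**Proposition 4.6.** *The set $\mathcal P(\mathcal O)$ is nonempty. An element $(x,e)$ of it is strongly distinguished if and only if $\dim F_x$ is maximal over $\mathcal P(\mathcal O)$. All such elements give equivalent pairs $(F_x,e)$.*

*Proof.* Choose $X\in\mathcal O$ and an optimal $\lambda$ with $X\in\mathfrak g(\lambda,2)$. By Lemmas 4.2 and 4.3, the pairs $(y,X_y)$ with $y\in B(X)$ form a nonempty subset of $\mathcal P(\mathcal O)$.

We claim that every $(x,e)\in\mathcal P(\mathcal O)$ is conjugate to one of these. After conjugating, $X$ is a minimal lift of $e$. Choose $u\in U_\lambda(k)$ with $y=ux\in\mathcal B(M)$. Then $uX$ is a minimal lift of $ue$, with optimal cocharacter $\lambda$ and leading term $X$. Hence $y\in D(X)$, and $\bar\lambda$ is optimal for $ue$ and for its leading term $X_y$. So $y\in B(X)$. Since $ue$ is homogeneous, it is $G(k)_y$-conjugate to $X_y$ by Lemma 2.1(d). This proves the claim.

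Suppose that $y\in B(X)$ and that $(y,X_y)$ is not strongly distinguished. Take $\bar\mu$ commuting with $\bar\lambda$, satisfying (4.2) and acting nontrivially. Lift it to an apartment of $\mathcal B(M)$ through $y$. For small $\varepsilon>0$, the point $z=y+\varepsilon\mu$ lies in $B(X)$, and (3.2) gives $\dim F_z>\dim F_y$.

Now suppose that $x,y\in B(X)$ and that $(x,X_x)$ is strongly distinguished. Write $y=x+\mu$ in an apartment of $\mathcal B(M)$. Since $\eta(y)=\eta(x)$ and $y\in D(X)$, the real vector $\mu$ satisfies (4.2) for $X_x$. These conditions define a rational cone, so $\mu\in\Sigma_x^\perp$. By (3.2),
$$y+\Sigma_y^\perp\subset x+\Sigma_x^\perp.$$
Thus $\dim F_y\le\dim F_x$. If $(y,X_y)$ is also strongly distinguished, the two spans are equal. As $X$ is a common lift, $(F_x,X_x)\sim(F_y,X_y)$. ∎

## 5. Transversality

In §§5–6 we assume (H).

**Proposition 5.1.** *Let $X\in\mathfrak g(\lambda,2)$ and $x\in B(X)$. Then*
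$$[X,\mathfrak g(\lambda,i)_{x,s}]=\mathfrak g(\lambda,i+2)_{x,s+r}\qquad(i\ge0,\ s\in\mathbb R).\tag{5.1}$$
*Moreover, $\lambda$ is optimal for $X$ over $\bar k$.*

*Proof.* In (5.1), only the inclusion $\supset$ needs proof.

*Step 1: reduction to $r=0$.* Translation by $-\frac r2\lambda$ lowers $v_x$ by $ri/2$ on $\mathfrak g(\lambda,i)$. It carries $D(X)$, $B(X)$ and statement (5.1) at depth $r$ to their counterparts at depth $0$. So assume $r=0$.

*Step 2: tame base change.* Let $L/k$ be finite, tame and Galois, with group $\Gamma$. We show that the hypothesis ascends to $L$ and that (5.1) descends from $L$.

Let $D_L(X)$ be the analogue of $D(X)$ over $L$. The function $\eta$ extends to a $\Gamma$-invariant height function on $\mathcal B(M_L)$. Suppose that $D_L(X)$ contains a point of height $c<\eta(x)$. Then $\{y\in D_L(X):\eta(y)\le c\}$ is nonempty, closed, convex and $\Gamma$-stable. By the Bruhat–Tits fixed point theorem, it contains a $\Gamma$-fixed point. By (B4), this point lies in $D(X)$, which contradicts $x\in B(X)$. So $x$ is still a minimum over $L$.

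Suppose that (5.1) holds over $L$, and let $W\in\mathfrak g(\lambda,i+2)_{x,s}$. Write $W=[X,Z]$ with $Z\in(\mathfrak g\otimes L)(\lambda,i)_{x,s}$. Choose an integral $d\in L$ of trace $1$. Then $W=[X,\operatorname{Tr}(dZ)]$, and $\operatorname{Tr}(dZ)\in\mathfrak g(\lambda,i)_{x,s}$. So (5.1) holds over $k$.

We may therefore assume that $G$ is split.

*Step 3: moving $x$.* Choose an apartment $\mathcal A$ of $\mathcal B(M)$ through $x$. Use a Chevalley basis of $\mathfrak g$ to fix an origin in $\mathcal A$. Let $C\subset\mathcal A$ be the ordinary facet of $\mathcal B$ containing $x$. For $y\in C$, the lattice $\mathfrak g_{y,0}$ and the coset $X+\mathfrak g_{y,0+}$ do not depend on $y$. By Lemma 4.1, $q(X_y)=q(X_x)=|\lambda|$. Hence $C\subset B(X)$.

We claim that the points $y\in C$ with $\alpha(y)\in\mathbb Z_{(p)}$ for all roots $\alpha$ are dense in $C$. Here $\mathbb Z_{(0)}=\mathbb Q$. Up to the affine Weyl group and central directions, $C$ is a product of open simplices. Their vertices are among $0$ and the points $\omega_\beta^\vee/n_\beta$, where $\omega^\vee_\beta$ is a fundamental coweight and $n_\beta$ is the coefficient of $\beta$ in the highest root of its component. Since $p$ is good, each $n_\beta$ is a unit in $\mathbb Z_{(p)}$. Taking barycentric coordinates in $\mathbb Z_{(p)}$ proves the claim.

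Statement (5.1) passes to limits. Indeed, suppose it holds at points $y_n\to x$, and let $W\in\mathfrak g(\lambda,i+2)_{x,s}$. By the Lipschitz property in (B1), $W=[X,Z_n]$ with $Z_n\in\mathfrak g(\lambda,i)$ and $v_x(Z_n)\ge s-\varepsilon_n$, where $\varepsilon_n\to0$. The values of $v_x$ form a closed discrete set, so $v_x(Z_n)\ge s$ for large $n$.

We may therefore assume that $\alpha(x)\in\mathbb Z_{(p)}$ for all roots $\alpha$.

*Step 4: the hyperspecial case.* Choose a finite tame Galois extension $L$ such that every $\alpha(x)$ lies in $\nu(L^\times)$. By Step 2 we may work over $L$, where $x$ is hyperspecial. There, $\bar G_x$ is split with the same root datum as $G$, and every $\mathfrak g_{x,s}$ is a scalar multiple of $\mathfrak g_{x,0}$.

By Lemma 4.2, $\bar\lambda$ is optimal for $X_x\in\operatorname{Lie}\bar G_x$. By Kempf's theorem, it remains optimal over $\bar{\mathfrak f}$. Proposition 2.3 shows that
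$$\operatorname{ad}X:\mathfrak g(\lambda,i)_{x,0}\to\mathfrak g(\lambda,i+2)_{x,0}$$
is surjective modulo the maximal ideal. Nakayama's lemma gives (5.1).

Finally, let $L'/L$ be any finite extension, possibly inseparable. The point $x$ remains hyperspecial, and the reduction of $X$ is obtained by extending the residue field. Lemma 4.1 over $L'$ gives $q(X)\ge|\lambda|$ over $L'$. So $\lambda$ is optimal over $\bar k$. ∎

**Corollary 5.2.** *Every nilpotent $X\in\mathfrak g$ is homogeneous, and $q(X)$ depends only on its geometric orbit. Every unstable $e\in V_x$ is homogeneous.*

*Proof.* Let $\lambda$ be optimal for $X$, with leading term $X_2$. By Lemmas 2.1(c) and 4.3, $B(X_2)\ne\emptyset$. By Proposition 5.1 and Lemma 2.2, $X\in U_\lambda(k)X_2$, and $\lambda$ is optimal over $\bar k$.

Next let $\lambda$ be based at $x$, with $\bar\lambda$ optimal for $e$. Lift the leading term $e_2$ to $Y\in\mathfrak g(\lambda,2)$. Then $x\in B(Y)$ by Lemma 4.2. Reducing (5.1) with $s=0$ and applying Lemma 2.2 gives $e\in U_{\bar\lambda}(\mathfrak f)e_2$. ∎

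The next lemma, and the contraction argument in §6, adapt arguments of Waldspurger presented in [D, §5.2].

**Lemma 5.3.** *Let $X\in\mathfrak g(\lambda,2)$ and $x\in B(X)$.*

(a) *Every element of $X+\mathfrak g_{x,r+}$ is $G(k)$-conjugate to an element of $X+\mathfrak g(\lambda,<2)$.*

(b) *Every element of $X+\mathfrak g(\lambda,2)_{x,r+}$ is $M(k)$-conjugate to $X$.*

*Proof.* (a) Write the element as $X+C+W$, with $C\in\mathfrak g(\lambda,<2)_{x,r+}$ and $W\in\mathfrak g(\lambda,\ge2)_{x,t}$ for some $t>r$. By (5.1), $W=[X,Z]$ with $Z\in\mathfrak g_{x,t-r}$. The element $g\in G(k)_{x,t-r}$ given by (B5) satisfies
$$g(X+C+W)\equiv X+C\pmod{\mathfrak g_{x,t+}}.$$
Repeat this step. The values of $t$ increase through a closed discrete set, so they tend to infinity. The product of the conjugating elements converges, because $k$ is complete.

(b) Run the same argument with $C=0$. Now $Z\in\mathfrak g(\lambda,0)$, so each $g$ can be taken in $M(k)$, which preserves $\mathfrak g(\lambda,2)$. ∎

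## 6. Proof of Theorem A

Let $(F,e)$ be degenerate and let $x\in F$. By Corollary 5.2, there is a $\lambda$ based at $x$ such that $\bar\lambda$ is optimal for $e$ and $e\in V_x(\bar\lambda,2)$. Lift $e$ to $X\in\mathfrak g(\lambda,2)$. Then $X$ is a minimal lift and $x\in B(X)$. Put $\mathcal O=G(k)X$.

**All minimal lifts lie in $\mathcal O$.** Let $X'$ be a minimal lift, with an optimal $\lambda'$ based at $x$. Then $\bar\lambda'$ is optimal for $e$, so $u\bar\lambda'=\bar\lambda$ for some $u\in U_{\bar\lambda}(\mathfrak f)$. By (3.1), $u$ has a lift $g\in G(k)_x$ with $g\lambda'=\lambda$.

The element $gX'$ has optimal cocharacter $\lambda$. It reduces to $ue$, whose leading term is $e$. So the leading term of $gX'$ lies in $X+\mathfrak g(\lambda,2)_{x,r+}$, and hence in $\mathcal O$ by Lemma 5.3(b). Since $gX'$ is homogeneous, it is conjugate to its leading term. Thus $X'\in\mathcal O$.

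**Closure and dimension.** Let $\mathcal O'$ be a nilpotent orbit meeting $e$. By Lemma 5.3(a), it contains an element $X'=X+\sum_{i<2}C_i$ with $C_i\in\mathfrak g(\lambda,i)$. By Corollary 5.2, $X'\in\mathfrak g(\lambda',2)$ for some $\lambda'$. Choose $N\ge1$ such that $N\lambda$ and $N\lambda'$ are integral. Then
$$(N\lambda)(t)^{-1}\,(N\lambda')(t)\,X'=X+\sum_{i<2}t^{N(2-i)}C_i\longrightarrow X\qquad(t\to0).$$
So $\mathcal O\subset\overline{\mathcal O'}$. It follows that either $\dim\mathcal O<\dim\mathcal O'$, or the two geometric orbits coincide. In the second case, Corollary 5.2 shows that the elements of $\mathcal O'\cap e$ are minimal lifts, so $\mathcal O'=\mathcal O$. Hence $\mathcal O(F,e)=\mathcal O$ is the unique nilpotent orbit of minimal dimension meeting $e$.

**Invariance under $\sim$.** After conjugating, suppose that $F_1$ and $F_2$ have the same affine span in the apartment $\mathcal A$ of a torus $S$, and that $e_1$ and $e_2$ have a common lift $Y$. Choose $x_i\in F_i\cap\mathcal A$. We use two facts from [D, Lemmas 3.5.1 and 3.5.4], which need no hypothesis on $p$:

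* The maps $\mathfrak g_{x_1,r}\cap\mathfrak g_{x_2,r}\to V_{F_i}$ are surjective and have the same kernel.
* The groups $G(k)_{x_1}\cap G(k)_{x_2}$ and $G(k)_{x_1}$ have the same image in $\operatorname{Aut}(V_{F_1})$.

Conjugating by an element of $G(k)_{x_1}\cap G(k)_{x_2}$, we may therefore assume that $e_1$ has an optimal cocharacter coming from a cocharacter $\lambda_1$ of $S$. The component of $Y$ in $\mathfrak g(\lambda_1,<2)$ then lies in the common kernel. So the component $Y'$ of $Y$ in $\mathfrak g(\lambda_1,\ge2)$ is a common lift, and $q(e_2)\le q(Y')=q(e_1)$. By symmetry, $q(e_1)=q(e_2)$. Thus $Y'$ is a minimal lift of both cosets, and the two orbits agree. This proves (1).

**Condition (D) implies that $(x,e)$ is strongly distinguished.** Let $\bar\mu$ commute with $\bar\lambda$ and satisfy (4.2). Lift it to an apartment of $\mathcal B(M)$ through $x$. Let $X^0$ and $e^0$ be the components of $X$ and $e$ of $\mu$-weight zero.

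For small $\varepsilon>0$, the point $z=x+\varepsilon\mu$ lies in $B(X)$. By (3.2), $X$ and $X^0$ have the same image in $V_z$. By Lemma 4.2, $z\in B(X^0)$. Since $x\in D(X^0)$ and $\eta(x)=\eta(z)$, we also have $x\in B(X^0)$.

Proposition 5.1 for $X^0$, with $i=s=0$, gives $\operatorname{Lie}(\bar M_x)\cdot e^0=V_x(\bar\lambda,2)$. Decompose this equality into $\bar\mu$-weights, and apply Lemma 2.2 to $\bar M_x$ acting on $V_x(\bar\lambda,2)$. We get $e=ue^0$ for some $u\in\bar M_x(\mathfrak f)$. So $u\bar\mu$ fixes $e$. By (D), it acts trivially on $V_x$, and therefore so does $\bar\mu$.

**Conclusion.** Together with Lemma 4.5, this shows that (D) holds at $x$ exactly when $(x,e)$ is strongly distinguished. By Corollary 5.2 and the uniqueness of minimal lifts up to conjugacy, every nilpotent orbit $\mathcal O$ is homogeneous and satisfies
$$\mathcal P(\mathcal O)=\{(x,e):(F_x,e)\text{ is degenerate and }\mathcal O(F_x,e)=\mathcal O\}.$$
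Parts (2) and (3) now follow from Proposition 4.6. ∎

## 7. Arbitrary residue characteristic

In this section $\operatorname{char}k=0$, and we do not assume (H).

### Proof of Theorem B

Since $k$ is perfect, optimal cocharacters remain optimal over $\bar k$. So $q$ depends only on the geometric orbit. Proposition 2.3 over $\bar k$ and Lemma 2.2 give two further facts. Every nilpotent $Y\in\mathfrak g$ is homogeneous. If $\lambda$ is optimal for $Y$, then the geometric orbit of $Y$ is dense in the variety
$$\mathcal N_\lambda=\overline{G\cdot\mathfrak g(\lambda,\ge2)}.$$

Let $e\in V_x$ be unstable, and let $\lambda$ be based at $x$ with $\bar\lambda$ optimal for $e$. By Lemma 2.1(b) and (3.1), the optimal cocharacters of all minimal lifts are conjugate to $\lambda$. So all minimal lifts lie in the dense orbit of $\mathcal N_\lambda$.

Let $X'\in e$ be nilpotent, with an optimal $\lambda'$ based at $x$. Then $\bar\lambda'$ is admissible for $e$. By Lemma 2.1(a), some conjugate $\bar\lambda''$ of $\bar\lambda'$ commutes with $\bar\lambda$ and is admissible for the leading term $e_2$. Lift $\bar\lambda$ and $\bar\lambda''$ to a common torus. By (3.1), this changes $\lambda$ only by conjugation, and $\lambda''$ is conjugate to $\lambda'$.

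Now lift $e_2$ to an element $X''\in\mathfrak g(\lambda,2)\cap\mathfrak g(\lambda'',\ge2)$. By Lemmas 2.1(c) and 4.1, $\lambda$ is optimal for $X''$. So the orbit of $X''$ is dense in $\mathcal N_\lambda$. It also lies in $\mathcal N_{\lambda'}$. Hence
$$\mathcal N_\lambda\subset\mathcal N_{\lambda'}=\overline{G\cdot X'}.$$
This proves (1). Since $q$ is a geometric invariant, it also shows that the orbits of minimal dimension meeting $e$ are exactly the orbits of the minimal lifts. Part (2) now follows from Proposition 4.6. ∎

### Proof of Theorem C

Since (H) fails, $p>0$. Fix a split maximal torus $T$, a base $\Delta$ and Chevalley root vectors $E_\alpha$. Let $o$ be the corresponding origin of the apartment. Put $u=1+\varpi$. The polynomial $(1+t)^p-u$ is Eisenstein, so $k(u^{1/p})/k$ is totally ramified of degree $p$. We define a family $X(c)$ in each of the two ways in which (H) can fail.

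*Case 1: $X^*(T)/\mathbb Z\Phi$ has $p$-torsion.* Put $\Pi=\Delta$, $x_0=o$, and
$$X(c)=\sum_{\alpha\in\Delta}c_\alpha E_\alpha,\qquad c\in(1+\varpi R)^\Delta.$$

*Case 2: $p$ is bad.* Some simple root $\beta$ has coefficient exactly $p$ in the highest root $\theta$ of its component. Put $\Pi=(\Delta\setminus\{\beta\})\cup\{-\theta\}$, $x_0=o+\omega_\beta^\vee/p$, and
$$X(c)=cE_{-\theta}+\sum_{\alpha\in\Delta\setminus\{\beta\}}E_\alpha,\qquad c\in\varpi(1+\varpi R).$$

In both cases, $\Pi$ is a base of the root system of $\bar G_{x_0}$, which has the same rank as $\Phi$. Let $\lambda$ be the sum of its positive coroots. Then $\langle\alpha,\lambda\rangle=2$ for $\alpha\in\Pi$, and $(\lambda,\cdot)$ is a combination of $\Pi$ with strictly positive coefficients.

Put $x=x_0+\frac r2\lambda$. All the $X(c)$ have the same image $e\in V_x$, and the weights occurring in $e$ are exactly the elements of $\Pi$. A root of $\bar G_x$ that vanishes on $\lambda$ would be a root of $\bar G_{x_0}$, and $\lambda$ is regular for that group. So the centralizer of $\bar\lambda$ in $\bar G_x$ is $\bar T$.

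By Lemma 2.1(c), $\bar\lambda$ is optimal for $e$. By strict positivity, any $\bar\mu$ in $\bar T$ satisfying (4.2) vanishes on $\Pi$, and so is central. Thus $(x,e)$ is strongly distinguished. Every $X(c)$ is a minimal lift, so its orbit has minimal dimension. It remains to show that the $X(c)$ are not all conjugate.

**Case 1.** Choose $\chi\in X^*(T)$ with $p\chi=\sum_{\alpha\in\Delta}n_\alpha\alpha$, where the $n_\alpha$ are integers and some $n_\beta$ is prime to $p$. If $gX(1)=X(c)$, then $g\in P_\lambda(k)$ by Lemma 2.1(b). Comparing leading terms gives $t\in T(k)$ with $\alpha(t)=c_\alpha$ for all $\alpha\in\Delta$. Hence $\prod c_\alpha^{n_\alpha}=\chi(t)^p$. This is impossible when $c_\beta=u$ and the other $c_\alpha$ equal $1$.

**Case 2.** Projecting to a simple factor of the adjoint group, we may assume that $G$ is simple and adjoint. Define $X(c)$ by the same formula for all $c\in k^\times$. Then $X(c)=t_cX(1)$, where $t_c=\omega_\beta^\vee(c^{-1/p})\in T(\bar k)$. Let $C$ be the centralizer of $X(1)$ in $G(\bar k)$, and let $A=C/C^\circ$.

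The coweight $\omega_\beta^\vee$ embeds $\mu_p$ in $A$. Indeed, let $s=\omega_\beta^\vee(\zeta)$, with $\zeta$ of order $p$. Its connected centralizer $H$ is semisimple with base $\Pi$, and $X(1)$ is regular nilpotent in $\operatorname{Lie}H$. If $s\in C^\circ$, then $s$ lies in a nontrivial torus of $C^\circ$. That torus lies in $H$ and centralizes $X(1)$, which is impossible.

Put $z_c(\sigma)=t_c^{-1}\sigma(t_c)\in\mu_p\subset A$ for $\sigma\in\operatorname{Gal}(\bar k/k)$. If $X(c')=gX(c)$ with $g\in G(k)$, then the image $a\in A$ of $t_{c'}^{-1}gt_c$ satisfies
$$z_{c'}(\sigma)=a\,z_c(\sigma)\,\sigma(a)^{-1}.\tag{7.1}$$
The wild inertia group $I^w$ is pro-$p$ and acts trivially on $\mu_p$. The character $z_u|_{I^w}$ is nontrivial. So the cocycles $z_{\varpi u^j}$, for $0\le j<p$, restrict to $p$ distinct homomorphisms $I^w\to\mu_p$.

By the classification of component groups [CM, §§6.1 and 8.4], $A$ is an elementary abelian $2$-group or one of $S_3,S_4,S_5$.

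*Suppose that $A$ is abelian.* Then the Galois group acts trivially on $A$. In the exceptional types this is because $|A|\le2$. In the classical types it is because $A$ is a Galois-equivariant subquotient of a product of component groups of orthogonal $k$-groups. By (7.1), $X(\varpi)$ and $X(\varpi u)$ are not conjugate.

*Suppose that $A=S_n$.* Then $\mu_p$ is a Sylow subgroup of $A$ unless $p=2$ and $n\ge4$. This exception does not occur. The groups $S_4$ and $S_5$ arise only for the orbits $F_4(a_3)$ and $E_8(a_7)$, whose Dynkin gradings have top weights $6$ and $10$. The Dynkin grading of $X(1)$ is given by $\lambda$. For $p=2$ in type $F_4$, the group $H$ has a factor $B_4$ or $C_3$, on which $\lambda$ has top weight $14$ or $10$. In type $E_8$, it has a factor $D_8$ or $E_7$, on which the top weight is $26$ or $34$.

The group $I^w$ acts on $A$ through a homomorphism $\rho:I^w\to\operatorname{Aut}(A)=A$. The image of $\rho$ is a $p$-group centralizing the Sylow subgroup $\mu_p$, so it lies in $\mu_p$. Hence the products $z_{\varpi u^j}\,\rho$ are $p$ distinct homomorphisms $I^w\to\mu_p$. If all the $X(\varpi u^j)$ were conjugate, then by (7.1) these homomorphisms would be $A$-conjugate, and so would have the same kernel. But at most $p-1$ homomorphisms to a group of order $p$ can share a kernel. This contradiction completes the proof. ∎

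**Remark.** Tameness cannot simply be dropped from (H). Let $k$ be a $p$-adic field, and let $L/k$ be cyclic and totally ramified of degree $p$. Put
$$G=\{(g,z)\in\mathrm{GL}_p\times\operatorname{Res}_{L/k}\mathbb G_m:\det g=N_{L/k}(z)\}.$$
This group has type $A$ and its centre is a torus, so the other two conditions in (H) hold. As in Case 1, the elements $X(c)$ are minimal lifts of one strongly distinguished coset. For $c=(w,1,\dots,1)$, taking determinants shows that $X(c)$ is conjugate to $X(1)$ only if $w\in N_{L/k}(L^\times)$. By local class field theory, some $w\in1+\varpi R$ is not a norm.
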